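\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{result}[thm]{Result}
\newtheorem{results}[thm]{Results}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notational Conventions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[Steklov finiteness without genericity]{The Steklov spectrum of convex polygonal domains: finiteness without genericity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

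\begin{abstract}
We prove that every convex polygon shares its Steklov spectrum with only finitely many non-congruent convex polygons, and we bound their number explicitly. No genericity is assumed, and the number of vertices is not prescribed. We also show that almost every convex polygon is determined by its Steklov spectrum among all convex polygons, and that every triangle is determined among triangles. The main tool is a trace expansion in which each obtuse corner produces a term whose order gives the angle and whose coefficient is a positive conformal capacity.
\end{abstract}

\maketitle

\section{Introduction}

A Steklov eigenvalue of a bounded Lipschitz domain $\Om\subset\R^2$ is a number $\sigma$ for which
\[ \Delta u=0\ \text{ in }\Om,\qquad \pa_n u=\sigma u\ \text{ on }\pa\Om \]
has a non-zero solution in $H^1(\Om)$. These numbers form a sequence $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots\to\infty$, the spectrum of the Dirichlet-to-Neumann operator $\Lambda$ on $L^2(\pa\Om)$; see \cite{CGGS} for a survey. The spectrum determines the perimeter. It does not always determine the domain: Hu, Shi and Tang \cite{HST} recently found non-congruent strictly convex domains that are Steklov isospectral. We know of no such pair of convex polygons.

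The inverse problem for polygons has been studied through the \emph{characteristic polynomial} of Levitin, Parnovski, Polterovich and Sher \cite{LPPS}, which is a spectral invariant by their work with Krymski \cite{KLPPS}. Dryden, Gordon, Moreno, Rowlett and Villegas-Blas \cite{I} proved that a convex $n$-gon is isospectral to only finitely many convex $n$-gons if it is \emph{admissible}. This generic condition says that no angle is $\pi/q$ with $q$ odd and that the edge lengths satisfy no relation with coefficients in $\{-1,0,1\}$. They gave explicit bounds, such as $\binom n3$, obtained uniqueness when in addition all angles are obtuse, and proved finiteness within some larger classes. Their sequel \cite{II} shows that almost every triangle is determined among triangles, and treats special quadrilaterals and regular polygons.

The characteristic polynomial cannot give finiteness in general, since it is constant on the family of parallelograms with a given perimeter and angles $\pi/5$, $4\pi/5$. Removing the genericity assumptions was therefore left open in \cite{I}. We remove them.

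\begin{result}{\rm [See Theorem~\ref{thm:finite}.]}
Let $\Om$ be any convex polygon, let $\alpha_{\max}$ be its largest angle, and put $M=\max\{4,\lfloor 2\pi/(\pi-\alpha_{\max})\rfloor\}$. Every convex polygon Steklov isospectral to $\Om$ has at most $M$ vertices, and up to congruence there are at most $16^{M^2}$ such polygons.
\end{result}

Generically, and in several non-generic families, finiteness improves to uniqueness.

\begin{results}{\rm [See Section~\ref{s:unique}.]}
\begin{itemize}
\item[(a)] For each $n\ge3$, almost every convex $n$-gon is determined by its Steklov spectrum among all convex polygons.
\item[(b)] Every triangle is determined among triangles, every parallelogram among parallelograms, and the regular $n$-gon among convex $n$-gons.
\item[(c)] No convex polygon is Steklov isospectral to a smoothly bounded simply connected domain.
\end{itemize}
\end{results}

Part (b) separates, for instance, the triangles with angles $(\frac\pi5,\frac\pi5,\frac{3\pi}5)$ and $(\frac\pi3,\frac\pi{15},\frac{3\pi}5)$, a case left open in \cite{II}. Part (c) was proved there for triangles and quadrilaterals. We do not prove uniqueness for every convex polygon.

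The new invariants come from the behavior of $\sum_k\Phi(\sigma_k/R)$ as $R\to\infty$, where $\Phi\ge0$ is a smooth bump function. We expand this sum up to $O(R^{-4}\log R)$. An obtuse angle $\alpha$ contributes a term of order $R^{-2\pi/\alpha}$, whose coefficient is positive and is a strictly convex function of the edge lengths.

The exponent $2\pi/\alpha$ has appeared in two recent papers, which are the closest earlier work on the analytic side. Galkowski, Malagutti and Wang \cite{GMW} approximate the Steklov eigenvalues of curvilinear polygons by those of a boundary Dirac operator, with error $O(\sigma^{-2\pi/\alpha_{\max}+\epsilon})$. Galkowski and Wang \cite{GW} show that this exponent is sharp for a domain with one corner and a movable hole, using the sign of a smoothed relative trace. We need the coefficient itself, and also the terms of the smaller obtuse angles, which lie below that error. Our proof does not use the results of these two papers. It refines the quasimode construction of \cite{LPPS}, which rests on the sloping beach solutions of Peters \cite{Peters}.

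\subsection{Organization of this work}
Section~\ref{s:prelim} recalls the characteristic polynomial and introduces the capacity of a corner. The trace expansion is proved in \S\ref{s:trace}, finiteness in \S\ref{s:finite}, and the uniqueness results in \S\ref{s:unique}. Open questions are collected in \S\ref{s:outlook}.

\section{Preliminaries}\label{s:prelim}

\subsection{The characteristic polynomial}

\begin{nota}
A convex $n$-gon has edges $e_1,\dots,e_n$ of lengths $\ell_1,\dots,\ell_n$, and perimeter $L$. The vertex $v_j$ lies between $e_j$ and $e_{j+1}$ and has angle $\alpha_j\in(0,\pi)$. We set
\[ \mu_j=\pi/\alpha_j,\qquad \beta_j=1-1/\mu_j,\qquad c_j=\cos(\pi\mu_j/2),\qquad s_j=\sin(\pi\mu_j/2). \]
Thus $\mu_j>1$, $\sum\beta_j=2$, and $\alpha_j$ is obtuse exactly when $\mu_j<2$. Data belonging to a second polygon $\Om'$ are primed.

As in \cite{I}, an angle is \emph{odd} if $\mu_j$ is an odd integer, that is, if $c_j=0$. Merging the two edges at each odd vertex, we obtain the \emph{reduced edges}. Only the equilateral triangle has more than two odd angles; its whole boundary is one reduced edge.
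\end{nota}

For a set $S$ of edges, let $\ell(S)$ be its total length, and let $a_S$ be the product of the $c_j$ over the vertices at which exactly one of the two edges lies in $S$. Then $a_S\ne0$ if and only if $S$ is a union of reduced edges. The characteristic polynomial is
\begin{equation}\label{eq:P}
P_\Om(t)=\frac12\sum_S a_S\,e^{i(2\ell(S)-L)t}-\prod_j s_j .
\end{equation}
Let $\nu_0\le\nu_1\le\cdots$ be its non-negative roots with multiplicity, a root at $0$ being given half its multiplicity.

\begin{thm}[{\cite[Theorem 1.4]{LPPS}, \cite[Theorem 1.16]{KLPPS}}]\label{thm:known}
For every convex polygon, $\sigma_k-\nu_k\to0$ as $k\to\infty$. Steklov isospectral convex polygons have the same characteristic polynomial.
\end{thm}

\begin{lemma}[{\cite[Lemma 4.1]{I}}]\label{lem:three}
A convex polygon is determined up to congruence by its labeled edge lengths and all but three of its labeled angles.
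\end{lemma}

\subsection{The boundary Dirac operator}
We use the following description of the $\nu_k$; compare \cite{LPPS,GMW}. Give each edge both orientations, and let $\mathcal D=-i\,d/dx$ act on functions $\psi$ on these $2n$ directed intervals. At $v_j$ we require that the two outgoing values be obtained from the two incoming values by the unitary matrix
\[ \mathsf S_j=\begin{pmatrix}-ic_j&s_j\\ s_j&-ic_j\end{pmatrix}, \]
the diagonal entries corresponding to reflection. This operator is self-adjoint. An eigenfunction has the form $\psi(0)e^{i\nu x}$, where $\psi(0)\in\C^{2n}$ lies in the kernel of $I-\mathsf Se^{i\nu\mathsf L}$. Here $\mathsf S$ is assembled from the $\mathsf S_j$, and $\mathsf L$ is the diagonal matrix of lengths. Since $\mathsf L>0$, the dimension of this kernel is the order of vanishing of the determinant.

If no $s_j$ vanishes, the amplitudes on $e_{j+1}$ are obtained from those on $e_j$ by
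\[ \mathsf T_j=\frac1{s_j}\begin{pmatrix}1&-ic_j\\ ic_j&1\end{pmatrix}\begin{pmatrix}e^{i\nu\ell_j}&0\\0&e^{-i\nu\ell_j}\end{pmatrix},\qquad \det \mathsf T_j=1 . \]
Elimination then gives
\[ \det(I-\mathsf Se^{i\nu\mathsf L})=e^{i\nu L}\Big(\prod_js_j\Big)\big(\tr(\mathsf T_n\cdots \mathsf T_1)-2\big)=2e^{i\nu L}P_\Om(\nu). \]
By continuity the two outer expressions agree for all angles. So the positive $\nu_k$ are the positive eigenvalues of $\mathcal D$, with multiplicity. We fix corresponding orthonormal eigenfunctions $\psi_k$.

\begin{lemma}\label{lem:weyl}
The number of $\nu_k$ in an interval of length one is uniformly bounded. If $\Theta=\Theta_R$ is supported in $[R/C,CR]$ and $\Theta^{(p)}=O(R^{-p})$ for every $p\ge0$, then
\[ \sum_k\Theta(\nu_k)\,\psi_k(0)\psi_k(0)^*=\frac{I}{2\pi}\int\Theta+O(R^{-\infty}),\qquad \sum_k\Theta(\nu_k)=\frac L\pi\int\Theta+O(R^{-\infty}). \]
\end{lemma}

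\begin{proof}
Normalization means $\psi_k(0)^*\mathsf L\psi_k(0)=1$, so $|\psi_k(0)|$ is bounded above and below. Let $\ell_*=\min\ell_j$. Apply Parseval's identity to functions supported in the part $(0,\ell_*)$ of a single directed edge. The functions $e^{i\tau x}\chi(x)$, with $\chi\ge0$ a narrow bump, give the first assertion. Arbitrary pairs of such functions give
\[ \sum e^{it\nu}\psi(0)\psi(0)^*=\delta(t)I\quad\text{for }|t|<\ell_*, \]
where the sum is over an orthonormal eigenbasis. Pair this tempered distribution with the Fourier transform of $\Theta$, which is $O(R^{-\infty})$ in every Schwartz seminorm on $|t|\ge\ell_*/2$. This proves the first formula. Multiplying it by $\mathsf L$ and taking the trace gives the second.
\end{proof}

\subsection{The capacity of a corner}
Let $v$ be a vertex with angle $\alpha=\pi/\mu$. Choose a complex coordinate $z$ centered at $v$ such that $\Om\subset\Sigma:=\{|\arg z|<\alpha/2\}$. Let $F$ map the half-plane $\mathbb H=\{\re\zeta>0\}$ conformally onto $\Om$, with $F(\infty)=0$. By Schwarz reflection, $F^{-\mu}$ has a simple pole at $\infty$. Hence there is a unique choice of $F$ for which
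\begin{equation}\label{eq:g}
F(\zeta)^{-\mu}=\zeta+g\zeta^{-1}+O(\zeta^{-2}),\qquad\text{equivalently}\qquad F^{-1}(z)=z^{-\mu}-gz^{\mu}+O(|z|^{2\mu}).
\end{equation}

\begin{defn}
We call $g$ the \emph{capacity} of the corner, and write $g_j$ for the capacity at $v_j$. We let $G(\Om)$ be the sum of the $g_j$ over the vertices of largest angle.
\end{defn}

This $g$ is the usual half-plane capacity of the image of $\Sigma\setminus\Om$ under $z^{-\mu}$. If $iy_k$ are the preimages of the other vertices, the Schwarz--Christoffel formula reads
\begin{equation}\label{eq:SC}
F'(\zeta)=-\mu^{-1}\prod_k(\zeta-iy_k)^{-\beta_k}.
\end{equation}
Comparing expansions at $\infty$ gives
\begin{equation}\label{eq:variance}
\sum_k\beta_ky_k=0,\qquad g=\frac{\mu}{4\mu+2}\sum_k\beta_ky_k^2>0 .
\end{equation}
The next proof is a boundary version of the classical Schwarz lemma argument for the concavity of the conformal radius.

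\begin{lemma}\label{lem:convex}
Among convex $n$-gons with fixed labeled angles, each $g_j$ is a strictly convex function of $(\ell_1,\dots,\ell_n)$.
\end{lemma}

\begin{proof}
Place two such polygons $\Om_0,\Om_1$ in $\Sigma$ with corresponding edges parallel, and let $0<t<1$. The Minkowski combination $\Om_t=(1-t)\Om_0+t\Om_1$ has the same angles and the interpolated edge lengths. Let $F_0,F_1,F_t$ be the normalized maps. The function $H=(1-t)F_0+tF_1$ maps $\mathbb H$ into $\Om_t$, and \eqref{eq:g} gives
\[ F_t^{-1}(H(\zeta))=\zeta+d\,\zeta^{-1}+O(\zeta^{-2}),\qquad d=(1-t)g(\Om_0)+tg(\Om_1)-g(\Om_t). \]
By Julia's lemma the harmonic function $\re(F_t^{-1}(H(\zeta))-\zeta)$ is non-negative on $\mathbb H$. Unless it vanishes identically, Harnack's inequality bounds it below by $c/\zeta$ for large real $\zeta$, with $c>0$, and then $d>0$.

If it vanishes, then $H=F_t$. A vertex of $\Om_t$ can be written as $(1-t)z_0+tz_1$ with $z_i\in\overline\Om_i$ only by using the corresponding vertices. So $F_0$ and $F_1$ have the same prevertices, and $\Om_0=\Om_1$ by \eqref{eq:SC}.
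\end{proof}

\section{A trace expansion and applications to Steklov isospectrality}\label{s:trace}

We construct quasimodes from exact solutions in sectors, and then compute the average of $\sigma_k-\nu_k$ by second order perturbation theory. Fix a smooth function $\eta$ on $[0,\infty)$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

\subsection{Solutions in a sector}
The solutions below are those of Peters \cite{Peters} used in \cite{LPPS}. We derive them because we need a more precise remainder. In $\Sigma$ write $x+iy=e^{-i\alpha/2}z$, so that $y\le0$ and the upper side is $\{y=0,\ x>0\}$. Put
\[ W^\pm(z)=\sqrt2\,e^{y}\cos\big(x-\tfrac\pi4(1\mp\mu)\big). \]

\begin{lemma}\label{lem:sector}
There are bounded real harmonic functions $U^\pm$ on $\Sigma$, of class $H^1$ near the vertex and smooth up to the rest of the boundary, such that $\pa_nU^\pm=U^\pm$, $U^\pm(\bar z)=\pm U^\pm(z)$ and
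\[ U^\pm(z)=W^\pm(z)\pm W^\pm(\bar z)+T^\pm(z). \]
As $|z|\to\infty$ in $\overline\Sigma$,
\begin{equation}\label{eq:tail}
T^+=A\re z^{-\mu}+A'\re z^{-\mu-1}+O(|z|^{-\mu-2}),\qquad T^-=O(|z|^{-2}),
\end{equation}
and each derivative improves the remainders by a factor $|z|^{-1}$. The constant $A=A(\mu)$ is non-zero if $1<\mu<2$.
\end{lemma}

\begin{proof}
Let $\gamma=\alpha/2$. For $|\arg\zeta|<\frac\pi2+\gamma$ define
\[ \omega(\zeta)=-\frac1{2\pi i}\int_{\re s=1/2}\frac{\pi\,\zeta^{-s}\,ds}{2s\cos(\pi s/2)\sin(\gamma s)},\qquad \Psi=e^{\omega}. \]
Both are real on the positive axis. Since $\pi/(2s\cos(\pi s/2))$ is the Mellin transform of $\arctan(1/\xi)$, we have $\omega(\xi e^{i\gamma})-\omega(\xi e^{-i\gamma})=2i\arctan(1/\xi)$. Thus
\begin{equation}\label{eq:fe}
(\xi-i)\Psi(\xi e^{i\gamma})=(\xi+i)\Psi(\xi e^{-i\gamma}).
\end{equation}
This continues $\Psi$ to $|\arg\zeta|<\frac\pi2+3\gamma$, with simple poles at $\zeta_\pm=e^{\pm i(\pi/2+\gamma)}$ and no others. Move the line of integration to $\re s=-2$ and to $\re s=3/2$, and then use \eqref{eq:fe}. Uniformly in closed subsectors, we find
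\begin{equation}\label{eq:Psi}
\Psi=\zeta^\mu\big(1-\zeta/\sin\gamma+O(|\zeta|^2)\big)\ \text{ as }\zeta\to0,\qquad \Psi=1+O(|\zeta|^{-1})\ \text{ as }\zeta\to\infty .
\end{equation}
Write $\Psi(e^{i(\pi/2-\gamma)})=\kappa e^{i\phi}$ with $\kappa>0$. Then
\[ \phi=\frac1{2\pi i}\int_{\re s=1/2}\frac{\pi\sin((\frac\pi2-\gamma)s)\,ds}{2s\cos(\pi s/2)\sin(\gamma s)}=\frac\pi4(\mu-1), \]
because the integrand is odd, so that the expression is half its residue at $0$.

Fix $\vartheta$ with $\frac\pi2+\gamma<\vartheta<\min(\pi,\frac\pi2+3\gamma)$. Let $\mathcal C_\varrho$ come from infinity along $\arg\zeta=-\vartheta$, follow $|\zeta|=\varrho$ counterclockwise, and leave along $\arg\zeta=\vartheta$. Put $\Psi^+=\Psi$, $\Psi^-=-i\zeta^{-\mu}\Psi$ and
\[ Y^\pm(z)=\frac1{2\pi i}\int_{\mathcal C_2}e^{z\zeta}\,\Psi^\pm(\zeta)\frac{d\zeta}\zeta,\qquad U^\pm=\frac{\re Y^\pm}{\sqrt2\,\kappa}. \]
The $Y^\pm$ are holomorphic in a sector slightly larger than $\Sigma$. By \eqref{eq:Psi} their derivatives are $O(\log(1/|z|))$ at the vertex. The symmetry of $U^\pm$ follows from $\Psi(\bar\zeta)=\overline{\Psi(\zeta)}$.

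At $z=re^{i\gamma}$, the substitution $\xi=e^{i\gamma}\zeta$ gives
\[ \sqrt2\,\kappa\,(\pa_nU^\pm-U^\pm)=\re\Big(i\cdot\frac1{2\pi i}\int e^{r\xi}(\xi+i)\Psi^\pm(\xi e^{-i\gamma})\frac{d\xi}\xi\Big). \]
The upper ray can be rotated to make the contour symmetric about the real axis. By \eqref{eq:fe}, $(\xi+i)\Psi^\pm(\xi e^{-i\gamma})$ is real for $\xi>0$. So the right side vanishes, which is the boundary condition.

Finally, deform $\mathcal C_2$ to $\mathcal C_{1/2}$. By \eqref{eq:fe} the residue of $\Psi^\pm/\zeta$ at $\zeta_-$ is $2\kappa e^{i\pi(1\mp\mu)/4}$. As $z\zeta_-=y-ix$, this pole contributes $W^\pm(z)$, and by symmetry $\zeta_+$ contributes $\pm W^\pm(\bar z)$. In the remaining integral insert \eqref{eq:Psi} and use Hankel's formula
\[ \frac1{2\pi i}\int e^{z\zeta}\zeta^{\lambda-1}d\zeta=\frac{z^{-\lambda}}{\Gamma(1-\lambda)}. \]
For $\Psi^-$, the two explicit terms contribute only an imaginary constant. The remainders are estimated after shrinking the contour to the two rays. This gives \eqref{eq:tail} with $A=(\sqrt2\,\kappa\,\Gamma(1-\mu))^{-1}$. Cauchy's estimates handle the derivatives.
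\end{proof}

Since $\re z^{-\mu}$ vanishes on $\pa\Sigma$, we have
\begin{equation}\label{eq:bdtail}
T^\pm=O(|z|^{-2})\quad\text{on }\pa\Sigma .
\end{equation}

\begin{lemma}\label{lem:orth}
Let $U(r)$ be the restriction of $U^+$ or $U^-$ to the upper side of $\Sigma$. Uniformly for $\frac12\le t\le2$, as $\varrho\to\infty$,
\[ J(\varrho,t):=\int_0^\infty\eta(r/\varrho)\big(U(r)U(tr)-\cos((1-t)r)\big)\,dr=O(1/\varrho). \]
\end{lemma}

\begin{proof}
By \eqref{eq:bdtail}, the bracket equals $\cos((1+t)r-\frac\pi2(1\mp\mu))+O(r^{-2})$. Hence $J(\varrho,t)=J(\infty,t)+O(1/\varrho)$, with $J(\infty,t)$ continuous in $t$. It suffices to prove $J(\infty,t)=0$ for $t\ne1$.

For such $t$, the integral of $\eta(r/\varrho)\cos((1-t)r)$ tends to $0$. With $U=U^\pm$, $V(z)=U(tz)$ and $\chi=\eta(|z|/\varrho)$, Green's formula gives
\[ (1-t)\int_{\pa\Sigma}\chi UV=\int_\Sigma\nabla\chi\cdot(V\nabla U-U\nabla V). \]
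On the right, the terms containing $T^\pm$ are $O(1/\varrho)$. Products of waves on different sides are exponentially small. Products of waves on the same side oscillate along it with frequencies $1\pm t\ne0$, and tend to $0$ after an integration by parts.
\end{proof}

\subsection{Quasimodes}
Fix a convex $n$-gon $\Om$. Let $\hat f(m)$ denote the coefficients of $f\in L^2(\pa\Om)$ in an orthonormal basis of eigenfunctions of $\Lambda$, and put $\|f\|_*^2=\sum_m(1+\sigma_m)|\hat f(m)|^2$. Let $\cG$ be the inverse of $-\Delta$ with Dirichlet conditions, and let $\cN=\pa_n\cG$. Then
\begin{equation}\label{eq:N}
\|\cN\Xi\|_*\le C\|\Xi\|_{L^2(\Om)}.
\end{equation}
Indeed, $\cG$ maps $L^2$ boundedly to $H^2$ on a convex domain \cite[Theorem 3.2.1.2]{Gr}. Choose a Lipschitz vector field $X$ whose normal component is $1$ on every edge. Then $\cN\Xi$ is the trace of $X\cdot\nabla\cG\Xi\in H^1(\Om)$, and Dirichlet's principle gives \eqref{eq:N}.

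Let $z_j$ be the coordinate at $v_j$ used in \eqref{eq:g}, and let $U_j^\pm$, $T_j^\pm$ be the functions of Lemma~\ref{lem:sector} for the angle $\alpha_j$. Put $\chi_j=\eta(|z_j|/\rho)$ and $\chi_0=1-\sum_{j\ge1}\chi_j$. Here $\rho$ is fixed so small that the closed discs of radius $2\rho$ about the vertices are disjoint and each meets only two edges. For $\nu\ge1$ and $b=(b_j^\pm)\in\C^{2n}$ define
\[ U_j=\sum_\pm b_j^\pm U_j^\pm(\nu z_j),\qquad T_j=\sum_\pm b_j^\pm T_j^\pm(\nu z_j),\qquad \Xi=\sum_{j\ge1}[\Delta,\chi_j]T_j, \]
and
\begin{equation}\label{eq:E}
E_\nu(b)=-\int_\Om\Xi\;\overline{\Big(\sum_{j\ge1}\chi_jT_j+\cG\Xi\Big)}+\frac1\nu\|\cN\Xi\|^2_{L^2(\pa\Om)}.
\end{equation}
We regard $E_\nu$ as a form on $\C^{2n}$, and hence as a matrix.

Now take $\nu=\nu_k$. On an edge $e$, the sum of the two components of $\psi_k$ is a combination of $e^{\pm i\nu x}$. Multiplying it by $e^{-\nu d_e}$, where $d_e$ is the distance to the line of $e$, gives a harmonic function $W_e$ with $\pa_nW_e=\nu W_e$ on $e$.

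In $W^\pm$, the ratio of the outgoing to the incoming amplitude is $-ie^{\pm i\pi\mu/2}$. This is the eigenvalue of $\mathsf S_j$ on $(1,\pm1)$. So there is a unique vector $b=b(k)$ such that $U_j=W_{e_j}+W_{e_{j+1}}+T_j$ for every $j$. It is the image of $\psi_k(0)$ under a fixed unitary matrix. Define
\[ w_k=\sum_{j\ge1}\chi_jU_j+\chi_0\sum_e\eta(d_e/\rho')W_e,\qquad u_k=w_k|_{\pa\Om}, \]
where $\rho'$ is so small that $\chi_0\,\eta(d_e/\rho')$ vanishes near the edges other than $e$.

All cutoffs have zero normal derivative, so $\pa_nw_k=\nu_kw_k$ exactly. Within distance $\rho$ of $v_j$ we have $w_k=U_j$. Elsewhere $w_k=\sum W_e+\sum\chi_jT_j$, up to errors that are exponentially small with all derivatives. Hence $\Delta w_k=\Xi_k+O(e^{-c\nu})$, where $\Xi_k$ is $\Xi$ for $\nu=\nu_k$ and $b=b(k)$. The harmonic extension of $u_k$ is $w_k+\cG\Delta w_k$, and therefore
\[ f_k:=(\Lambda-\nu_k)u_k=\cN\Delta w_k . \]

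\begin{lemma}\label{lem:quasi}
As $\nu=\nu_k\to\infty$ with $|\nu_l-\nu_k|\le2$, the following hold.
\begin{itemize}
\item[(a)] $\langle u_k,u_l\rangle=\delta_{kl}+O(\nu^{-2})$.
\item[(b)] $\|f_k-\sum_jb_j^+(k)\nu^{-\mu_j}\phi_j\|_*=O(\nu^{-2})$, where the $\phi_j$ are independent of $k$ and $\|\phi_j\|_*<\infty$.
\item[(c)] $\langle f_k,u_l\rangle=O(\nu^{-2})$, and $\langle f_k,u_k\rangle+\nu^{-1}\|f_k\|^2=E_\nu(b(k))+O(\nu^{-\infty})$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Insert $1=\chi_0+\dots+\chi_n$ into both $\langle u_k,u_l\rangle$ and $\langle\psi_k,\psi_l\rangle=\delta_{kl}$. By \eqref{eq:bdtail}, up to $O(\nu^{-2})$ we may replace $u_k$ by $W_e$ on $e\cap\operatorname{supp}\chi_0$, and by $U_j$ on $\operatorname{supp}\chi_j$. We do the same for $u_l$.

In the $\chi_0$ term, products of oppositely directed waves contribute $O(\nu^{-\infty})$. The other products give the $\chi_0$ term of $\langle\psi_k,\psi_l\rangle$. In the $\chi_j$ term, even and odd solutions are orthogonal by symmetry. By Lemma~\ref{lem:orth} with $\varrho=\nu\rho$, this term is
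\[ 2\sum_\pm b_j^\pm(k)\overline{b_j^\pm(l)}\int_0^\infty\eta(r/\rho)\cos((\nu_k-\nu_l)r)\,dr+O(\nu^{-2}). \]
The main part is exactly the $\chi_j$ term of $\langle\psi_k,\psi_l\rangle$.

(b) Apply \eqref{eq:tail} and \eqref{eq:N}, with $\phi_j=A(\mu_j)\,\cN[\Delta,\chi_j]\re z_j^{-\mu_j}$.

(c) Since $\cG\Delta w_k\in H_0^1$ and $w_l+\cG\Delta w_l$ is harmonic, Green's formula gives
\[ \langle f_k,u_l\rangle=-\int_\Om\Delta w_k\,\overline{(w_l+\cG\Delta w_l)}. \]
The function $\Xi_k$ vanishes near the vertices, and all its derivatives are $O(\nu^{-1})$. Its integral against a wave $W_e$ is thus $O(\nu^{-\infty})$, by integration by parts parallel to $e$. What remains is the integral in \eqref{eq:E}, with the first factor taken for $k$ and the second for $l$. Both factors are $O(\nu^{-1})$, and both assertions follow.
\end{proof}

\begin{lemma}\label{lem:trE}
The entries of $E_\nu$ have $p$th derivative $O(\nu^{-2-p})$ for every $p\ge0$. There are constants $d_j$ such that
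\[ \tr E_\nu=\sum_{\mu_j<2}\big(\pi A(\mu_j)^2g_j\,\nu^{-2\mu_j}+d_j\nu^{-2\mu_j-1}\big)+O(\nu^{-4}). \]
\end{lemma}

\begin{proof}
Formula \eqref{eq:E} involves $T_j$ only where $\rho\le|z_j|\le2\rho$, so the derivative bounds follow from \eqref{eq:tail}. For the same reason, the diagonal entries belonging to $b_j^-$, or to $b_j^+$ with $\mu_j\ge2$, are $O(\nu^{-4})$.

Consider $b_j^+$ with $\mu_j<2$. Drop the index, write $z=re^{i\theta}$, and let $p=\re z^{-\mu}$. By \eqref{eq:tail} the entry is
\[ -A^2\nu^{-2\mu}\int_\Om h\,\Delta(\chi p)+d\,\nu^{-2\mu-1}+O(\nu^{-2\mu-2}),\qquad h=\chi p+\cG[\Delta,\chi]p . \]
The function $h$ is harmonic and vanishes on $\pa\Om\setminus\{v\}$, and $h-p$ is bounded. By the maximum principle,
\[ h=\re F^{-1}=(r^{-\mu}-gr^\mu)\cos\mu\theta+O(r^{2\mu}). \]
Green's formula on $\Om\cap\{r>\epsilon\}$ now yields
\[ \int_\Om h\,\Delta(\chi p)=\lim_{\epsilon\to0}\int_{r=\epsilon}(p\,\pa_rh-h\,\pa_rp)\,ds=-2\mu g\int_{-\alpha/2}^{\alpha/2}\cos^2\mu\theta\,d\theta=-\pi g. \qedhere \]
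\end{proof}

\subsection{The expansion}

\begin{thm}\label{thm:trace}
Let $\Om$ be a convex polygon and $\Phi\in C_c^\infty(0,\infty)$. There are constants $D_j$ such that, as $R\to\infty$,
\[ \sum_k\Phi\Big(\frac{\sigma_k}R\Big)=\frac{LR}\pi\int\Phi+\sum_{\mu_j<2}\Big(\mu_jA(\mu_j)^2g_j\,R^{-2\mu_j}\!\int\frac{\Phi(x)\,dx}{x^{2\mu_j+1}}+D_jR^{-2\mu_j-1}\Big)+O(R^{-4}\log R). \]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:weyl}, the $\nu_k$ split into clusters of bounded cardinality and diameter at most $2$, separated by gaps of a fixed size. Only $O(R)$ clusters matter, and in these $\nu_k$ is comparable to $R$. Let $K$ be the index set of one of them, and let $\Pi$ be the projection onto the eigenfunctions of $\Lambda$ with index in $K$. By Theorem~\ref{thm:known}, $|\sigma_m-\nu_k|\ge c>0$ for $k\in K$ and $m\notin K$, once $R$ is large. Hence
\[ (1-\Pi)u_k=(\Lambda-\nu_k)^{-1}(1-\Pi)f_k=O(R^{-1}). \]
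By Lemma~\ref{lem:quasi}(a), the $\Pi u_k$ with $k\in K$ form a basis of the range of $\Pi$, with Gram matrix $I+O(R^{-2})$.

We have $\Lambda\Pi u_k=\nu_k\Pi u_k+\Pi f_k$, and $\langle\Pi f_k,u_l\rangle=O(R^{-2})$ by Lemma~\ref{lem:quasi}(b),(c). So in this basis $\Lambda$ has matrix $\operatorname{diag}(\nu_k)+B$, where $B=O(R^{-2})$ and
\[ B_{kk}=\langle\Pi f_k,u_k\rangle+O(R^{-4})=\langle f_k,u_k\rangle-\sum_{m\notin K}\frac{|\hat f_k(m)|^2}{\sigma_m-\nu_k}+O(R^{-4}). \]
Use the identity $-\frac1{\sigma-\nu}=\frac1\nu-\frac{\sigma}{\nu(\sigma-\nu)}$ and Lemma~\ref{lem:quasi}(b),(c). We get
\[ |B_{kk}-E_{\nu_k}(b(k))|\le\frac CR\sum_m\frac{\sigma_m|\hat f_k(m)|^2}{1+|\sigma_m-\nu_k|}+\frac{C}{R^{4}}\le\frac C{R^3}\sum_{j,m}\frac{\sigma_m|\hat\phi_j(m)|^2}{1+|\sigma_m-\nu_k|}+\frac C{R^4}. \]
Over all relevant $k$, the sum of $(1+|\sigma_m-\nu_k|)^{-1}$ is $O(\log R)$, uniformly in $m$. Since $\|\phi_j\|_*<\infty$, it follows that
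\begin{equation}\label{eq:avg}
\sum_k|B_{kk}-E_{\nu_k}(b(k))|=O(R^{-3}\log R).
\end{equation}

Near a cluster, replace $\Phi(\cdot/R)$ by its Taylor polynomial $q$ of degree four. This changes the function and its derivative by $O(R^{-5})$. The derivatives of $q$ of order at least two are $O(R^{-2})$ there, so
\[ \sum_{k\in K}\big(q(\sigma_k)-q(\nu_k)\big)=\tr q\big(\operatorname{diag}(\nu_k)+B\big)-\tr q\big(\operatorname{diag}(\nu_k)\big)=\sum_{k\in K}q'(\nu_k)B_{kk}+O(R^{-6}). \]
Summing over the clusters and using \eqref{eq:avg}, we obtain
\[ \sum_k\Phi(\sigma_k/R)=\sum_k\Phi(\nu_k/R)+\frac1R\sum_k\Phi'(\nu_k/R)\,E_{\nu_k}(b(k))+O(R^{-4}\log R). \]
Lemma~\ref{lem:weyl} holds with $b(k)$ in place of $\psi_k(0)$, and by Lemma~\ref{lem:trE} it applies to each entry of $\Phi'(\nu/R)E_\nu$. The two sums on the right therefore add up to
\[ \frac{LR}\pi\int\Phi+\frac1{2\pi}\int\Phi'(x)\tr E_{Rx}\,dx+O(R^{-\infty}). \]
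Insert Lemma~\ref{lem:trE} and integrate by parts.
\end{proof}

Write $\cM(\Om)=\{\mu_j:\mu_j<2\}$.

\begin{cor}\label{cor:inv}
Let $\Om$ and $\Om'$ be Steklov isospectral convex polygons.
\begin{itemize}
\item[(a)] If one of them has an obtuse angle, then they have the same largest angle and $G(\Om)=G(\Om')$.
\item[(b)] $\cM(\Om')\subset\cM(\Om)\cup\big(\cM(\Om)+\frac12\big)$.
\end{itemize}
\end{cor}

\begin{proof}
Fix a non-zero $\Phi\ge0$. For each $\lambda<4$, the coefficient of $R^{-\lambda}$ in Theorem~\ref{thm:trace} is a spectral invariant. If $\mu\in\cM(\Om')$ and $\mu-\frac12\notin\cM(\Om')$, the coefficient of $R^{-2\mu}$ for $\Om'$ is a positive multiple of $\sum_{\mu_j'=\mu}g_j'$. This sum is positive by \eqref{eq:variance}. The first term after the Weyl term thus gives (a), and (b) follows for every such $\mu$.

In particular, every element of $\cM(\Om')$ below $\frac32$ lies in $\cM(\Om)$. If $\mu$ and $\mu-\frac12$ both lie in $\cM(\Om')$, apply this to $\mu-\frac12$.
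\end{proof}

\section{Bounds on the sizes of Steklov isospectral sets of convex polygons}\label{s:finite}

When edge lengths are commensurable, terms of \eqref{eq:P} can cancel. We first show that this causes only a finite ambiguity.

\begin{lemma}\label{lem:lengths}
Let $\Om$ be a convex $n$-gon. At most $(3^p+2^p(2^n+1))^p$ vectors in $\R^p$ occur as the list of reduced edge lengths of a convex polygon $\Om'$ with $P_{\Om'}=P_\Om$.
\end{lemma}

\begin{proof}
Both polygons have perimeter $L$, the top frequency of $P_\Om$. Let $\mathcal F$ consist of $L/2$ and the numbers $\ell(T)$, where $T$ ranges over the sets of edges of $\Om$. For $x\in\R^p$ and $S\subset\{1,\dots,p\}$ put $x(S)=\sum_{e\in S}x_e$. Consider the equations
\[ x(S)=x(S'),\qquad x(S)=f\quad(f\in\mathcal F). \]
There are at most $3^p+2^p(2^n+1)$ different ones. We claim that the reduced length vector $\ell'$ is the only solution of those equations that it satisfies. It is then determined by $p$ of them, which proves the lemma.

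Otherwise the homogeneous system has a solution $y$ with $S=\{e:y_e>0\}$ non-empty. If $\ell'(S')=\ell'(S)$, then $y(S')=y(S)$. This forces $S'\supset S$, and so $S'=S$ because lengths are positive. Thus no other subset cancels the term $a'_S\ne0$ in \eqref{eq:P}, and $\ell'(S)\in\mathcal F$. But then $y(S)=0$, a contradiction.
\end{proof}

The convex polygons without obtuse angles are the rectangles and the non-obtuse triangles. They were treated in \cite{II}; we include a short proof of what we need.

\begin{lemma}\label{lem:nonobtuse}
Non-congruent convex polygons without obtuse angles have different characteristic polynomials. None of these polynomials equals $\cos Lt-1$.
\end{lemma}

\begin{proof}
A rectangle has $P_\Om=2(1+\cos2\ell_1t)(1+\cos2\ell_2t)$. This determines the edge lengths and has constant term at least $2$. A triangle has
\[ P_\Om(t)=\cos Lt+\sum_jc_{j-1}c_j\cos((L-2\ell_j)t)-s_1s_2s_3, \]
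with constant term at most $1$. Equal edges contribute equal terms, so $P_\Om$ displays exactly the lengths of the edges with no odd endpoint.

If there is no odd angle, two or three distinct lengths appear. Together with $L$ they determine the triangle.

If there is exactly one odd angle $\pi/q$, only the opposite length $\ell$ appears. Let $\delta\ge0$ be the difference of the other two angles. Then $\delta\le\pi/q$, since neither is obtuse. By the law of sines,
\[ \frac{\ell}{L-\ell}=\frac{\sin(\pi/2q)}{\cos(\delta/2)}\in\Big[\sin\frac\pi{2q},\ \tan\frac\pi{2q}\Big]. \]
These intervals are disjoint for different odd $q\ge3$, so $q$ and $\delta$ are determined.

If there are at least two odd angles, no length appears. The angles are then $(\frac\pi3,\frac\pi3,\frac\pi3)$ or $(\frac\pi3,\frac\pi5,\frac{7\pi}{15})$, and the constant terms are $1$ and $\sin\frac{15\pi}{14}$, respectively.
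\end{proof}

\begin{thm}\label{thm:finite}
Let $\Om$ be a convex polygon with largest angle $\alpha_{\max}$, and let $M=\max\{4,\lfloor2\pi/(\pi-\alpha_{\max})\rfloor\}$. Every convex polygon Steklov isospectral to $\Om$ has at most $M$ vertices. These polygons fall into at most $16^{M^2}$ congruence classes, and into just one if $\Om$ has no obtuse angle.
\end{thm}

\begin{proof}
The last assertion follows from Corollary~\ref{cor:inv}(a), Theorem~\ref{thm:known} and Lemma~\ref{lem:nonobtuse}. So assume that $\Om$ has an obtuse angle, put $\beta_*=1-\alpha_{\max}/\pi$, and let $\Om'$ be isospectral to $\Om$. By Corollary~\ref{cor:inv}(a), all $\beta'_j\ge\beta_*$. Hence $\Om'$, like $\Om$, has at most $M$ vertices.

Let $k$ be the number of non-obtuse angles of $\Om'$. Then $k\le3$, and these angles have sum at least $(k-2)\pi+\pi\beta_*$. If $k=3$, each of them is at least $\pi\beta_*$. If $k=2$, the larger is at least $\pi\beta_*/2$. In these situations an odd angle $\pi/q$ therefore has $q\le M$, except possibly for the smaller angle when $k=2$.

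Number the vertices of $\Om'$ cyclically and label them as follows. An obtuse angle, or an odd angle $\pi/q$ with $q\le M$, is labeled by its value. Any other angle is labeled only as odd or not odd. The \emph{type} of $\Om'$ is this sequence of labels together with the list of reduced edge lengths. By Corollary~\ref{cor:inv}(b), there are at most $2M+M/2+2\le3M$ labels. By Lemma~\ref{lem:lengths}, there are at most $2(3M)^M(3\cdot4^M)^M$ types. Twice this number is less than $16^{M^2}$ for $M\ge4$. It remains to show that each type contains at most two polygons isospectral to $\Om$.

\smallskip
\emph{No odd angle.} All edge lengths and all but at most three angles are known. Lemma~\ref{lem:three} determines $\Om'$.

\smallskip
\emph{One odd angle.} Let $C$ be the odd vertex. Its edges have lengths $x$ and $h-x$, with $h$ known. By Lemma~\ref{lem:three} it suffices to find $x$.

Suppose $k=3$, and let $A$ and $B$ be the other non-obtuse vertices. The boundary chain from $A$ to $B$ that avoids $C$ is known, and hence so is $|AB|$. Along the other chain all angles are known, including the one at $C$. Its displacement is $z+x(u-u')$, with $z$ known and with distinct known unit vectors $u,u'$. The equation $|z+x(u-u')|=|AB|$ has at most two solutions.

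Suppose $k\le2$, and choose a vertex $A\ne C$ such that all remaining vertices are obtuse. Along both chains from $A$ to $C$ all angles are known. In frames attached to these chains, their displacements are $z_1+xu_1$ and $z_2-xu_2$. Here $z_1,z_2$ are known, and $u_1,u_2$ are the unit vectors along the final edges. The function
\[ x\mapsto|z_1+xu_1|^2-|z_2-xu_2|^2 \]
is affine and vanishes at the true value of $x$. Computed in $\Om'$, its slope is $2\langle C-A,u_1+u_2\rangle$. This is positive, because $-(u_1+u_2)$ points along the interior bisector at $C$. So $x$ is determined.

\smallskip
\emph{Two odd angles.} The labels give all angles but at most one, so all angles are known. The edge length vectors with the given reduced lengths lie in an affine plane. The condition that the boundary close up is affine on this plane. It is non-trivial, since transferring length between the two edges at an odd vertex changes the total displacement. So the polygons of this type lie on a line. (This line is the deformation found in \cite[\S5]{I}.) Along it $G$ is strictly convex by Lemma~\ref{lem:convex}, while $G(\Om')=G(\Om)$ by Corollary~\ref{cor:inv}(a). There are thus at most two possibilities.
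\end{proof}

\section{Spectral uniqueness results for some classes of convex polygons}\label{s:unique}

\subsection{Generic polygons}
Consider the following conditions on a convex $n$-gon.
\begin{itemize}
\item[(G1)] The edge lengths are linearly independent over $\Q$.
\item[(G2)] No $\mu_j$ is an integer, and $|c_i|\ne|\cos(\frac\pi2(\mu_j+\delta))|^w$ for all $i,j$, all $\delta\in\{0,\frac12\}$ and all integers $w\ge2$.
\item[(G3)] If numbers $\mu_j'>1$ satisfy $\mu_j'\in\pm\mu_j+2\Z$ and $\sum1/\mu'_j\in\Q$, then $\mu_j'=\mu_j$ for all $j$.
\end{itemize}

These conditions hold almost everywhere with respect to Lebesgue measure on the vertices. Indeed, the maps to $(\ell_j)\in\R^n$ and to $(x_j)=(1/\mu_j)$ in the hyperplane $\sum x_j=n-2$ are submersions, and each condition excludes countably many proper analytic subsets. For (G3), note that $\sum_j1/(\epsilon_j\mu_j+2k_j)$, with $\epsilon_j=\pm1$, has partial derivatives $\epsilon_j(\epsilon_j+2k_jx_j)^{-2}$. These agree on an open part of the hyperplane only if all $k_j=0$, and then $\mu_j'>1$ forces all $\epsilon_j=1$.

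\begin{thm}\label{thm:generic}
A convex $n$-gon $\Om$ satisfying {\rm(G1)--(G3)} is determined up to congruence by its Steklov spectrum among all convex polygons.
\end{thm}

\begin{proof}
Let $\Om'$ be isospectral to $\Om$, with reduced edge lengths $\ell_e'$. By Theorem~\ref{thm:known},
\begin{equation}\label{eq:same}
\sum_Sa_S'\,e^{2i\ell'(S)t}=\sum_Ta_T\,e^{2i\ell(T)t}+\text{const}\cdot e^{iLt}.
\end{equation}
Here $S$ ranges over the sets of reduced edges of $\Om'$ and $T$ over the subsets of $\{1,\dots,n\}$. All $a'_S$ and $a_T$ are non-zero.

\emph{Step 1: the lengths.} Let $\lambda$ be a real-valued $\Q$-linear function on the $\Q$-span of all the lengths, vanishing on none of them. On each side of \eqref{eq:same}, a single subset maximizes $\lambda$ of the total length, and the maximum exceeds $\lambda(L/2)$. The two maxima must agree, which gives
\[ \sum_e|\lambda(\ell'_e)|=\sum_i|\lambda(\ell_i)|. \]
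By continuity this holds for all $\lambda$. Comparing the hyperplanes on which the two sides fail to be differentiable, we find $\ell_e'=\theta_e\ell_{i(e)}$ with $\theta_e>0$ rational. Call $i(e)$ the \emph{color} of $e$. By (G1), the $\theta_e$ of each color sum to $1$. A \emph{run} is a maximal string of consecutive reduced edges of one color.

\emph{Step 2: the runs.} Fix a color $i$ and a set $T$ of other colors. Put $\epsilon_k=-1$ for $k\in T$ and $\epsilon_k=1$ otherwise, and let $S_T$ be the set of reduced edges with color in $T$. Compare the terms of \eqref{eq:same} with total length $\ell(T)+\theta\ell_i$, $0\le\theta\le1$. By (G1) these lengths differ from $L/2$, and we obtain
\begin{equation}\label{eq:runs}
\prod_{Q}f_Q(z)=1+c_{i-1}^{\epsilon_{i-1}}c_i^{\epsilon_{i+1}}z,\qquad f_Q(z)=\sum_{S\subset Q}\frac{a'_{S_T\cup S}}{a'_{S_T}}\,z^{\theta(S)} .
\end{equation}
The product is over the runs $Q$ of color $i$, and $\theta(S)=\sum_{e\in S}\theta_e$. This is an identity of polynomials in $z^{1/N}$ for a suitable $N$.

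Let the end vertices $v,\tilde v$ of $Q$ border runs of colors $k,\tilde k$. Then $f_Q$ has constant term $1$ and leading coefficient $(c'_v)^{\epsilon_k}(c'_{\tilde v})^{\epsilon_{\tilde k}}$. All roots of the right side of \eqref{eq:runs} have the same modulus. Hence, for every choice of signs,
\[ \epsilon_k\log|c'_v|+\epsilon_{\tilde k}\log|c'_{\tilde v}|=\theta(Q)\big(\epsilon_{i-1}\log|c_{i-1}|+\epsilon_{i+1}\log|c_i|\big). \]
The logarithms on the right are non-zero by (G2). So $Q$ lies between runs of colors $i-1$ and $i+1$, and $|c'|$ takes the values $|c_{i-1}|^{\theta(Q)}$ and $|c_i|^{\theta(Q)}$ at the corresponding ends. Adjacent runs thus have the same $\theta(Q)$. The common value is $1/w$, where $w$ is the number of runs of each color.

If $w\ge2$, there are at least six end vertices, so one of them is obtuse. Corollary~\ref{cor:inv}(b) then contradicts (G2). Hence $w=1$.

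\emph{Step 3: each run is one reduced edge.} Let $v$ be the end of the run $Q$ of color $i$ that borders color $i+1$, and let $e\in Q$ be the reduced edge at $v$. For $T=\emptyset$ and $T=\{i+1\}$, the polynomial $f_Q$ takes the forms $Y+c'_vZ$ and $Y+Z/c_v'$, where $Z$ collects the subsets containing $e$. Since $|c'_v|\ne1$, \eqref{eq:runs} shows that $Z$ is a multiple of $z$. But the lowest term of $Z$ is a non-zero multiple of $z^{\theta_e}$. So $\theta_e=1$.

Thus the reduced edges of $\Om'$ have lengths $\ell_1,\dots,\ell_n$ in cyclic order, and $|c'_j|=|c_j|$. The latter means $\mu_j'\in\pm\mu_j+2\Z$. Any further angles of $\Om'$ are odd, so the angle sum shows that $\sum1/\mu_j'$ is rational. By (G3), $\mu'_j=\mu_j$ for all $j$. These vertices already give $\sum\beta_j'=2$, so there are no others, and $\Om'$ is congruent to $\Om$.
\end{proof}

\subsection{Special classes}

\begin{thm}\label{thm:special}
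The Steklov spectrum determines every triangle among triangles, every parallelogram among parallelograms, and the regular $n$-gon among convex $n$-gons.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:finite} we may assume that there is an obtuse angle. Then $L$, $\alpha_{\max}$ and $G$ are known.

For a parallelogram the angles are now known, and the edge lengths are $x$ and $L/2-x$. The function $G(x)$ is strictly convex and symmetric about $L/4$. So it determines the pair $\{x,L/2-x\}$.

A convex $n$-gon with largest angle $\pi-2\pi/n$ is equiangular. Cyclic shifts of its edge lengths preserve $G$, and their average gives the regular $n$-gon of the same perimeter. By Lemma~\ref{lem:convex}, the regular $n$-gon is the unique minimizer of $G$ among these polygons.

Now consider a triangle with angles $\pi a,\pi b,\pi c$, where $a=1/\mu>\frac12$ and $b\le c$. Let $D=|y_1-y_2|$ in \eqref{eq:SC}, taken at the obtuse vertex. By \eqref{eq:variance},
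\[ G=\frac\mu{4\mu+2}\cdot\frac{(1-b)(1-c)}{1+a}\,D^2. \]
By \eqref{eq:SC}, the opposite edge has length $aD^{-a}\Gamma(b)\Gamma(c)/\Gamma(1-a)$. By the law of sines, $L$ is this length times $4\cos\frac{\pi a}2\cos\frac{\pi b}2\cos\frac{\pi c}2/\sin\pi a$. Therefore
\[ \log(GL^{2\mu})=K(a)+\varphi(b)+\varphi(c),\qquad \varphi(x)=\log(1-x)+2\mu\log\Big(\Gamma(x)\cos\frac{\pi x}2\Big), \]
where $K$ depends only on $a$. Suppose $b<c$. Since $b+c<\frac12$, we have
\[ \frac{\Gamma'}\Gamma(c)-\frac{\Gamma'}\Gamma(b)>\frac{c-b}{bc}>16(c-b),\qquad \frac\pi2\Big(\tan\frac{\pi c}2-\tan\frac{\pi b}2\Big)<5(c-b), \]
and $(1-b)(1-c)>\frac12$. Hence $\varphi'(c)-\varphi'(b)>(22\mu-2)(c-b)>0$. So for fixed $a$, the invariant $GL^{2\mu}$ is strictly increasing in $c-b$, and the angles are determined.
\end{proof}

\begin{cor}
No convex polygon is Steklov isospectral to a simply connected plane domain with smooth boundary.
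\end{cor}

\begin{proof}
Such a domain has $\sigma_{2k-1},\sigma_{2k}=2\pi k/L+O(k^{-\infty})$ \cite{Ed}. By Poisson summation, its sum $\sum\Phi(\sigma_k/R)$ equals $\frac{LR}\pi\int\Phi+O(R^{-\infty})$. By Theorem~\ref{thm:trace}, an isospectral convex polygon has no obtuse angle. Its characteristic polynomial must be $\cos Lt-1$, since the invariance in Theorem~\ref{thm:known} extends to smooth domains with this convention \cite[\S2.1]{I}. Lemma~\ref{lem:nonobtuse} excludes this.
\end{proof}

\section{Outlook}\label{s:outlook}

The main remaining question is whether every convex polygon is determined by its Steklov spectrum among convex polygons. We have neither a proof nor a counterexample. Equiangular polygons with commensurable edges appear to be the hardest case for our method, since all their corners contribute at the same order and only the sum of the capacities is detected.

The bound in Theorem~\ref{thm:finite} is surely far from optimal. For admissible $n$-gons compared only with other $n$-gons, the bounds of \cite{I} are much smaller. The largest angle enters our count only through the number of vertices and the possible values of the odd angles. So the number of convex $m$-gons without odd angles that are isospectral to a given convex $n$-gon is bounded in terms of $m$ and $n$ alone. We do not know whether the whole isospectral set can be bounded in terms of $n$. Finiteness for non-convex polygons is also not addressed here: the capacities need not be positive, and there may be many non-obtuse angles.

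\begin{thebibliography}{99}

\bibitem{CGGS} B. Colbois, A. Girouard, C. Gordon and D. Sher, \emph{Some recent developments on the Steklov eigenvalue problem}, Rev. Mat. Complut. \textbf{37} (2024), 1--161.

\bibitem{I} E. B. Dryden, C. Gordon, J. Moreno, J. Rowlett and C. Villegas-Blas, \emph{The Steklov spectrum of convex polygonal domains I: spectral finiteness}, J. Geom. Anal. \textbf{35} (2025); arXiv:2408.01529.

\bibitem{II} E. B. Dryden, C. Gordon, J. Moreno, J. Rowlett and C. Villegas-Blas, \emph{The Steklov spectrum of convex polygonal domains II: investigating spectral determination}, arXiv:2604.18977.

\bibitem{Ed} J. Edward, \emph{An inverse spectral result for the Neumann operator on planar domains}, J. Funct. Anal. \textbf{111} (1993), 312--322.

\bibitem{GMW} J. Galkowski, M. Malagutti and R. P. T. Wang, \emph{Scattering for the Dirichlet-to-Neumann map and the Steklov spectrum}, arXiv:2610.34588.

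\bibitem{GW} J. Galkowski and R. P. T. Wang, \emph{Lower bounds on Steklov eigenfunctions for a class of curvilinear polygons}, arXiv:2610.31387.

\bibitem{Gr} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, Boston, 1985.

\bibitem{HST} T. Hu, J. Shi and Q. Tang, \emph{Strictly convex Steklov-isospectral plane domains}, arXiv:2608.10557.

\bibitem{KLPPS} S. Krymski, M. Levitin, L. Parnovski, I. Polterovich and D. A. Sher, \emph{Inverse Steklov spectral problem for curvilinear polygons}, Int. Math. Res. Not. IMRN (2021), no. 1, 1--37.

\bibitem{LPPS} M. Levitin, L. Parnovski, I. Polterovich and D. A. Sher, \emph{Sloshing, Steklov and corners: asymptotics of Steklov eigenvalues for curvilinear polygons}, Proc. Lond. Math. Soc. (3) \textbf{125} (2022), 359--487.

\bibitem{Peters} A. S. Peters, \emph{The effect of a floating mat on water waves}, Comm. Pure Appl. Math. \textbf{3} (1950), 319--354.

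\end{thebibliography}

\end{document}
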